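# Optimal balanced-norm estimates and sharp superconvergence for conforming finite elements with characteristic layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous $\mathcal Q_p$ elements on Shishkin-type meshes for a convection–diffusion problem with exponential and characteristic layers. We prove optimal balanced-norm convergence of the Galerkin and streamline diffusion methods for every $p$. For odd $p$, both methods converge with order $p+1$ in $L^2$ and, after postprocessing, in the energy norm. For even $p$ the $L^2$ statement is false for both, but a simple modification of the streamline diffusion method attains order $p+1$ for every $p$. We also determine the exact uniform orders of supercloseness.

## 1. Setting and results

### 1.1 Problem, mesh and methods

Consider
$$-\varepsilon\Delta u-bu_x+cu=f\ \text{ in }\Omega=(0,1)^2,\qquad u=0\ \text{ on }\partial\Omega,$$
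with smooth $b(x,y)\ge\beta>0$ and smooth $c(x,y)$ satisfying $c+b_x/2\ge\gamma>0$. Constants hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\varepsilon$ and of the mesh parameter $N$. With $\|\cdot\|$ the $L^2$ norm, the energy and balanced norms are
$$\|v\|_E^2=\varepsilon\|\nabla v\|^2+\|v\|^2,\qquad \|v\|_{\rm bal}^2=\varepsilon\|v_x\|^2+\varepsilon^{1/2}\|v_y\|^2+\|v\|^2 .$$
The characteristic layers have size $\varepsilon^{1/4}$ in the first norm and size $1$ in the second.

Fix $p\ge1$ and put $m(y)=e^{-y/\sqrt\varepsilon}+e^{-(1-y)/\sqrt\varepsilon}$. We assume the usual decomposition $u=u_0+u_1+u_2+u_{12}$ (see [1, Assumption 2.1] and [9]), where for $i+j\le p+3$
$$\begin{aligned}
|\partial_x^i\partial_y^ju_0|&\lesssim1,& |\partial_x^i\partial_y^ju_1|&\lesssim\varepsilon^{-i}e^{-\beta x/\varepsilon},\\
|\partial_x^i\partial_y^ju_2|&\lesssim\varepsilon^{-j/2}m(y),& |\partial_x^i\partial_y^ju_{12}|&\lesssim\varepsilon^{-i-j/2}e^{-\beta x/\varepsilon}m(y).
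\end{aligned}\tag{1}$$

We use the S-type meshes of [1, 10]. Let $4\mid N$, $h=1/N$, $\sigma\ge p+3/2$, and
$$\lambda_x=\frac{\sigma\varepsilon}\beta\ln N\le\frac12,\qquad\lambda_y=\sigma\sqrt\varepsilon\ln N\le\frac14 .$$
Put $I_f=(0,\lambda_x)$, $I_c=(\lambda_x,1)$, $Y=(\lambda_y,1-\lambda_y)$ and $\Sigma=(0,1)\setminus Y$. Each of $I_c$ and $Y$ has $N/2$ equal cells. The fine nodes are $x_i=(\sigma\varepsilon/\beta)\phi(i/N)$ for $i\le N/2$, and $y_j=\sigma\sqrt\varepsilon\,\phi(2j/N)=1-y_{N-j}$ for $j\le N/4$. Here $\phi$ increases from $0$ to $\ln N$ on $[0,\frac12]$. Set
$$M=h\max|(e^{-\phi})'|\ge h .$$
We assume
$$\phi'\lesssim N,\qquad M\lesssim(h/\ln N)^{1/2},\qquad y_j-y_{j-1}\lesssim h .\tag{2}$$
The Shishkin mesh satisfies (2), with $M\asymp h\ln N$. So does the Bakhvalov–Shishkin mesh, with $M\asymp h$, under the restriction $\varepsilon\lesssim h^2$ that [1] also imposes on it.

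Let $V\subset H_0^1(\Omega)$ be the piecewise $\mathcal Q_p$ space. We seek $u_N\in V$ with $a(u_N,v)=(f,v)-\delta(f,bv_x)_D$ for all $v\in V$. Second derivatives are always taken cellwise. We consider three methods.

* **(G) Galerkin.** Here $\delta=0$ and $a(w,v)=a_G(w,v):=\varepsilon(\nabla w,\nabla v)+(cw-bw_x,v)$.
* **(S) Streamline diffusion.** Here $D=I_c\times Y$ and
$$a(w,v)=a_G(w,v)+\delta(\varepsilon\Delta w+bw_x-cw,bv_x)_D .$$
* **(T) A tensor-product variant of (S).** Here $D=I_c\times(0,1)$ and
$$a(w,v)=a_G(w,v)+\delta(\varepsilon w_{xx}+bw_x-cw,bv_x)_D-\delta\varepsilon(w_y,(bv_x)_y)_D .$$

All three are consistent; for (T), integrate by parts in $y$. For (S) and (T) we make the standard choice
$$\delta\asymp h,\qquad\delta\le c_0\min\{1,h^2/\varepsilon\},$$
with a sufficiently small constant $c_0$. This implies $\varepsilon\lesssim h$. For (S) we also assume $\varepsilon(\ln N)^{1/2}\lesssim M$, which is then automatic on the two meshes named above.

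Let $\pi=\pi_x\pi_y$ be the vertex–edge–cell interpolant. Thus $\pi_xw=w$ at the nodes, and $(\pi_xw)'$ is the cellwise $L^2$ projection of $w'$ onto $\mathcal P_{p-1}$.

Our postprocessor $P=P_xP_y$ uses only vertex values. On each block of $(p+1)\times(p+1)$ cells, it is $\mathcal Q_{p+1}$ interpolation at the mesh vertices. In statements involving $P$ we assume that $4(p+1)\mid N$ and that adjacent fine cells have comparable lengths. The latter holds on both named meshes.

### 1.2 Previous results

The best results known to me are the following.

* For streamline diffusion, Franz proved the bound $M^{p+1}(N\ln N)^{1/2}$, of order $p+\frac12$, for $\|\pi u-u_N\|_E$ and for the postprocessed energy error ([2, 3]; [1, Theorems 3.5 and 3.8]). This builds on Stynes and Tobiska [7].
* For Galerkin, supercloseness of order $2$ is known for $p=1$ [4]. Franz and Roos [6] proved order $p+\frac14$ for odd $p\ge3$ and exponential layers. According to [1, Chapter 6], their proof extends to characteristic layers. Computations reported in [1, 6] suggest order $p+1$ for both parities.
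* In the balanced norm, Franz and Roos obtained $N^{-1}(\ln N)^{3/2}$ for a modified bilinear streamline diffusion method ([5]; [1, Theorem 4.1]). The Galerkin method and higher degrees are listed as open in [1, Chapter 6].
* For the local discontinuous Galerkin method, Cheng and Stynes [8] proved energy-norm supercloseness and $L^2$ convergence of order $(N^{-1}\ln N)^{p+1}$. That result concerns neither conforming methods nor the balanced norm.

### 1.3 New results

**Theorem 1.**

**(a)** For each of (G), (S), (T) and every $p\ge1$,
$$\|u-u_N\|_{\rm bal}\lesssim M^p .$$

**(b)** For (T) with any $p$, and for (G) and (S) with odd $p$,
$$\|u-u_N\|+\|u-Pu_N\|_E\lesssim M^{p+1},\qquad
\|\pi u-u_N\|_E\lesssim M^{p+1}+\frac{\sqrt\varepsilon\,h^{p+1}}{h+\varepsilon}.$$
For (T), and for (G) with odd $p$, also $\|u-Pu_N\|_{\rm bal}\lesssim h^{1/2}M^p$.

**(c)** For even $p$,
$$\|\pi u-u_N\|_E\lesssim M^{p+1}+\begin{cases}h^{p+1}/(h+\sqrt\varepsilon)&\text{for (G)},\\ (\min\{h,\sqrt\varepsilon\}\ln N)^{1/2}M^p&\text{for (S)}.\end{cases}$$

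**Theorem 2.** Let $b=c=1$, use the Shishkin mesh, and let $N$ be large. In each case below there is a solution satisfying (1) with the stated property.

1. For $p\ge2$ and each method, $\|\pi u-u_N\|_E\gtrsim\sqrt\varepsilon\,h^{p+1}/(h+\varepsilon)$.
2. For (G) and even $p$, $\|\pi u-u_N\|_E\gtrsim h^{p+1}/(h+\sqrt\varepsilon)$. If $\varepsilon\le h^2$, then also $\|u-u_N\|\gtrsim h^p$.
3. For (S), even $p$, $\varepsilon=h^2$ and $12\mid N$, $\|u-u_N\|\gtrsim h^{p+1/2}(\ln N)^{1/2}$.

Part (a) settles the balanced-norm question for these methods. Part (b) improves the postprocessed bound of [1] by the factor $(N\ln N)^{1/2}$, and gives supercloseness of order $p+1$ whenever $\varepsilon\lesssim N^{-2}$.

For $p\ge2$, the two theorems give the exact $\varepsilon$-uniform order of $\|\pi u-u_N\|_E$ on Shishkin meshes, up to logarithms. It is $p$ for (G) with even $p$, and $p+\frac12$ in all other cases.

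Our hypotheses differ from those of [1] in three respects.

* We assume more regularity. The results in [1] use derivatives of $u$ of order at most $p+2$ and less smooth coefficients. Our proof of (a) uses (1) only for $i+j\le p+2$.
* We take $\sigma\ge p+\frac32$, as in [6]. In [1], $\sigma\ge p+2$ is used for postprocessing and $\sigma\ge p+1$ for the other results quoted above.
* In (S) we set to zero the optional stabilisation in the characteristic layers that [1] allows.

The proof compares $u_N$ with one-dimensional discrete solutions along streamlines; a related projection appears in [5]. These are analysed with correction functions, a technique familiar from discontinuous Galerkin methods [11]. Cancellation for odd $p$ was already exploited in [6]. The splitting in Section 5 is related in spirit to that of Melenk and Xenophontos [12] for reaction–diffusion problems.

## 2. Preliminaries

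### 2.1 The forms

Let $X\subset H^1_0(0,1)$ be the finite element space in $x$, and write $v(y)=v(\cdot,y)$. With coefficients evaluated at height $y$, define
$$\mathcal S_y(w,v)=\delta(\varepsilon w''+bw'-cw,bv')_{I_c},\qquad A_y^\delta(w,v)=\varepsilon(w',v')+(cw-bw',v)+\mathcal S_y(w,v),$$
$$|v|_\delta^2=\varepsilon\|v'\|^2+\|v\|^2+\delta\|v'\|_{I_c}^2 .$$
Inverse inequalities and the restrictions on $\delta$ give, for $z,v\in X$,
$$\|v'\|_{I_c}\lesssim\frac{|v|_\delta}{h+\sqrt\varepsilon+\sqrt\delta},\qquad\delta\|v'\|_{I_c}\lesssim\|v\|,\tag{3}$$
$$A^\delta_y(v,v)\gtrsim|v|_\delta^2,\qquad|A_y^\delta(z,v)+(bz',v)|\lesssim|z|_\delta|v|_\delta .\tag{4}$$

Put $\delta'=\delta$ for (T), and $\delta'=0$ otherwise. Then
$$a(w,v)=\int_YA_y^\delta(w(y),v(y))\,dy+\int_\Sigma A_y^{\delta'}(w(y),v(y))\,dy+d(w,v).$$
Here $d(w,v)$ is $\varepsilon(w_y,v_y)$, plus $\delta\varepsilon(w_{yy},bv_x)_D$ for (S), or minus $\delta\varepsilon(w_y,(bv_x)_y)_D$ for (T). Write $|v|_{\delta,Y}^2=\int_Y|v(y)|_\delta^2\,dy$, and likewise for $\Sigma$. Set
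$$|||v|||^2=\varepsilon\|v_y\|^2+|v|_{\delta,Y}^2+|v|_{\delta',\Sigma}^2 .$$
For $w,v\in V$,
$$a(v,v)\gtrsim|||v|||^2,\qquad|d(w,v)|\lesssim\sqrt\varepsilon\|w_y\|\,|||v||| .\tag{5}$$
These follow from inverse inequalities on coarse cells and the smallness of $c_0$. For the coercivity of (T) one also uses
$$-\delta\varepsilon(v_y,bv_{xy})_D=\frac{\delta\varepsilon}2(b_xv_y,v_y)_D+\frac{\delta\varepsilon}2\int_0^1(bv_y^2)(\lambda_x,y)\,dy\ge-Cc_0\,\varepsilon\|v_y\|^2 .$$

### 2.2 Interpolation

For a function of $x$, write $[w]_r\le\Lambda$ if $w=s+e$ with $|s^{(i)}|\le\Lambda$ and $|e^{(i)}|\le\Lambda\varepsilon^{-i}e^{-\beta x/\varepsilon}$ for $i\le r$. Abbreviate $[w]=[w]_{p+2}$.

By (2), fine cells $K\ni x$ and $J\ni y$ satisfy (see [1, §2.2])
$$|K|\lesssim\varepsilon\min\{1,Me^{\beta x/(\sigma\varepsilon)}\},\qquad|K|\lesssim\sqrt\varepsilon\,h,\qquad|J|\lesssim\sqrt\varepsilon\min\{1,Mm(y)^{-1/\sigma}\}.$$
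With $m_1=1+\varepsilon^{-1/2}m$ we therefore have
$$[u(y)]\lesssim1,\quad[u_y(y)]\lesssim m_1(y),\quad\sqrt\varepsilon\|m_1\|\lesssim\varepsilon^{1/4},\quad\int_Jm_1\lesssim\begin{cases}h,&J\subset Y,\\M,&J\subset\Sigma.\end{cases}\tag{6}$$

Write $u-\pi u=\eta+\zeta$, where $\eta=(I-\pi_x)u$ and $\zeta=\pi_x(I-\pi_y)u$. Let $\mu(y)=h^{p+1}$ on $Y$ and $\mu(y)=M^{p+1}$ on $\Sigma$.

**Lemma 1.** If $[w]\le1$, then
$$\|w-\pi_xw\|_\infty+\varepsilon^{-1/2}\|w-\pi_xw\|_{I_f}\lesssim M^{p+1},\qquad\sqrt\varepsilon\|(w-\pi_xw)'\|\lesssim M^p .$$
Moreover,
$$\varepsilon^{1/4}\|\eta_y\|\lesssim M^{p+1},\qquad\varepsilon^{1/4}\|\zeta_y\|\lesssim M^p,\qquad|A^\delta_y(\zeta(y),v)|\lesssim\mu(y)|v|_\delta\quad(v\in X),\tag{7}$$
$$\|u-\pi u\|_{\rm bal}\lesssim M^p,\qquad\|u-\pi u\|+\|u-Pu\|_{\rm bal}\lesssim M^{p+1}.\tag{8}$$

*Proof.* On $I_f$, for $i=0,1$, the mesh bounds give
$$|(e-\pi_xe)^{(i)}|\lesssim\varepsilon^{-i}M^{p+1-i}e^{-\beta(1-(p+1)/\sigma)x/\varepsilon}.$$
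On $I_c$, use $\|e\|_{L^\infty(I_c)}+\sqrt\varepsilon\|e'\|_{I_c}\lesssim N^{-\sigma}$ and the stability of $\pi_x$ in $L^\infty$ and in the $H^1$ seminorm. For $s$, use $|(s-\pi_xs)^{(i)}|\lesssim|K|^{p+1-i}$. This proves the first assertion. Applying it to $u_y(y)$ bounds $\eta_y$.

The same argument in $y$, with layer width $\sqrt\varepsilon$, bounds $\zeta_y=\partial_y(I-\pi_y)\pi_xu$. It also gives $[((I-\pi_y)u)(y)]_1\lesssim\mu(y)$.

Write $\zeta(y)=\pi_xs+\pi_xe$ accordingly. Stability gives $|\zeta(y)|_\delta\lesssim\mu$ and $|(b(\pi_xs)',v)|\lesssim\mu\|v\|$. Also $\|\pi_xe\|_{I_f}\lesssim\sqrt\varepsilon\mu$ and $\|\pi_xe\|_{I_c}\lesssim N^{-\sigma}\mu$, so
$$|(b(\pi_xe)',v)|=|(\pi_xe,(bv)')|\lesssim\mu|v|_0 .$$
Now (4) completes (7). The bounds for $u-\pi u$ follow from the estimates just proved.

Finally, apply the same interpolation estimates on blocks to $u-Pu=(I-P_x)u+P_x(I-P_y)u$. The one-dimensional derivative errors gain one order, because $P_x$ and $P_y$ reproduce $\mathcal P_{p+1}$ and $\sigma>p+1$. ∎

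## 3. The problem on one streamline

In this section either $\delta=0$ or $\delta\asymp h$, and we omit the superscript on $A_y$. Let $w=s+e$ with $[w]\le1$. Put $\eta_w=w-\pi_xw$, and define $\eta_s,\eta_e$ likewise. Define $Z_yw=Z_y^\delta w\in X$ by
$$A_y(Z_yw,v)=A_y(\eta_w,v)\qquad(v\in X).$$
Set
$$Q=M^{p+1}+\frac{h^{p+1}}{h+\sqrt\varepsilon}\lesssim M^p .$$

**Lemma 2.** For $v\in X$,
$$\mathcal S_y(\eta_w,v)=\delta\varepsilon(\eta_s'',bv')_{I_c}+O(h^{p+1}\|v\|),\tag{9}$$
$$A_y(\eta_w,v)=(\eta_s+\delta\varepsilon\eta_s'',bv')_{I_c}+O(M^{p+1}|v|_0).\tag{10}$$
Consequently,
$$|Z_yw|_\delta\lesssim\sup_{v\in X}\frac{|A_y(\eta_w,v)|}{|v|_\delta}\lesssim M^{p+1}+\frac{h^{p+1}}{h+\sqrt\varepsilon+\sqrt\delta}\le Q.\tag{11}$$

*Proof.* Since $\eta_s'\perp\mathcal P_{p-1}$ on each cell, we may subtract a cellwise constant from $b^2$ to get
$$\delta|(b^2\eta_s',v')_{I_c}|\lesssim\delta h^{p+1}\|v'\|_{I_c}\lesssim h^{p+1}\|v\| .$$
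The term with $c\eta_s$ has the same bound.

By cellwise stability of $\pi_x$, the functions $\varepsilon\eta_e''$, $\eta_e'$ and $\eta_e$ are $O(N^{-\sigma})$ in $L^1(I_c)$. Since $\delta\|v'\|_{L^\infty(I_c)}\lesssim h^{-1/2}\|v\|$ and $\sigma\ge p+\frac32$, (9) follows.

Because $(\eta_w',v')=0$, the Galerkin part of $A_y(\eta_w,v)$ equals $((c+b_x)\eta_w,v)+(\eta_w,bv')$. Lemma 1 bounds the first term and the $I_f$ part of the second. Further, $\|\eta_e\|_{I_c}\lesssim N^{-\sigma}(h+\varepsilon)^{1/2}$, so (3) gives $|(\eta_e,bv')_{I_c}|\lesssim N^{1/2-\sigma}|v|_0$. This proves (10).

Finally, $|\eta_s|+\delta\varepsilon|\eta_s''|\lesssim h^{p+1}$ on $I_c$, so (11) follows from (3) and (4). ∎

The convection term is not uniformly bounded in $|\cdot|_\delta$. Its dependence on $y$ can nevertheless be controlled.

**Lemma 3.** If $z\in X$ and $|A_{y'}(z,v)|\le\Lambda|v|_\delta$ for all $v\in X$, then
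$$|(A_y-A_{y'})(z,v)|\lesssim|y-y'|\,\Lambda|v|_\delta .\tag{12}$$
Moreover,
$$|A_y(\eta_w-Z_{y'}w,v)|\lesssim|y-y'|\,Q|v|_\delta,\qquad|Z_yw-Z_{y'}w|_\delta\lesssim|y-y'|\,Q.\tag{13}$$

*Proof.* By coercivity $|z|_\delta\lesssim\Lambda$, so only the convection term in (12) needs attention. Up to sign it is $(b(y')z',rv)$, where $r=b(y)/b(y')-1$ satisfies $\|r\|_{W^{1,\infty}}\lesssim|y-y'|$. For every cell $K$,
$$\|rv-\pi_x(rv)\|_K\lesssim|y-y'|\,|K|\,\|v\|_K,\qquad\text{and also}\qquad|\pi_x(rv)|_\delta\lesssim|y-y'|\,|v|_\delta .$$
An inverse inequality thus bounds $(b(y')z',rv-\pi_x(rv))$ by $C|y-y'|\|z\|\|v\|$. The hypothesis and (4) bound $(b(y')z',\pi_x(rv))$ by $C\Lambda|\pi_x(rv)|_\delta$. This proves (12).

The estimates in Lemma 2 are linear in the $W^{1,\infty}$ norms of $b$, $c$, $b^2$ and $bc$. Hence $|(A_y-A_{y'})(\eta_w,v)|\lesssim|y-y'|Q|v|_\delta$. Together with (11), (12) and $A_{y'}(\eta_w-Z_{y'}w,v)=0$, this gives the first bound in (13). Coercivity gives the second. ∎

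**Lemma 4.** Suppose that $\delta\asymp h$, or that $\delta=0$ and $p$ is odd. Then $Z_yw=B+\rho$ with $B,\rho\in X$, where $B$ vanishes at all mesh nodes and
$$\|B\|+h\|B'\|\lesssim\frac{h^{p+2}}{h+\varepsilon},\qquad|\rho|_\delta\lesssim M^{p+1}.$$

*Proof.* **Step 1: the leading residual.** Let $H\in[h,2h]$ be the coarse step. Map each coarse cell $K_i=(x_{i-1},x_i)$ to $t\in(-1,1)$, and let $v_i(t)$ be the transform of $v$. Let $L_k$ be the Legendre polynomials, and put
$$\omega(t)=\int_{-1}^tL_p=\frac{L_{p+1}(t)-L_{p-1}(t)}{2p+1}.$$
Taylor expansion gives $\eta_s=\alpha_i\omega+O(h^{p+2})$ in $C^2[-1,1]$, where $\alpha_i$ is a fixed multiple of $H^{p+1}s^{(p+1)}(x_i)$. Thus $|\alpha_i|\lesssim h^{p+1}$ and $|\alpha_{i+1}-\alpha_i|\lesssim h^{p+2}$. Put
$$b_i=b(x_i,y),\qquad\tau=\frac{4\delta\varepsilon}{H^2}\le4c_0,\qquad\nu_i=\frac{2(\varepsilon+\delta b_i^2)}{Hb_i}\ge2\sqrt\tau .$$
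By (10),
$$A_y(\eta_w,v)=\sum_ib_i\alpha_i\int_{-1}^1(\omega+\tau\omega'')v_i'\,dt+O(M^{p+1}|v|_0).\tag{14}$$

**Step 2: cell problems.** Let $\mathcal P_p^0$ consist of the polynomials in $\mathcal P_p$ vanishing at $\pm1$. Define $\theta_i\in\mathcal P_p^0$ by
$$\int_{-1}^1(\theta_i+\nu_i\theta_i'+\tau\theta_i'')q'=\int_{-1}^1(\omega+\tau\omega'')q'\qquad(q\in\mathcal P_p^0).\tag{15}$$
Since $\int qq'=0$ and $\tau\le\sqrt{c_0}\,\nu_i$, the form on the left is at least $\frac12\nu_i\|q'\|^2$ on the diagonal. Hence $\theta_i$ exists and $\|\theta_i\|\lesssim1/\nu_i$. If $\delta\asymp h$, then $\nu_i\asymp1$.

If $\delta=0$ and $p$ is odd, then $\theta^\circ=(1-L_{p-1})/(2p+1)$ belongs to $\mathcal P_p^0$, and $\int(\theta^\circ-\omega)q'=0$ for $q\in\mathcal P_p^0$. So $\theta_i-\theta^\circ$ solves (15) with right side $-\nu_i\int(\theta^\circ)'q'$, and $\|\theta_i\|\lesssim1$.

In both cases $\|\theta_i\|\lesssim h/(h+\varepsilon)$. Subtracting consecutive cell problems and using $|\nu_{i+1}-\nu_i|\lesssim h\nu_i$ gives $\|\theta_{i+1}-\theta_i\|\lesssim h$.

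**Step 3: summation by parts.** Let $B=\alpha_i\theta_i$ on $K_i$ and $B=0$ on $I_f$. This function has the stated size. Integrating the convection term by parts and freezing $b$ on each cell gives
$$A_y(B,v)=\sum_ib_i\alpha_i\int_{-1}^1(\theta_i+\nu_i\theta_i'+\tau\theta_i'')v_i'\,dt+O(h^{p+1}\|v\|).$$
Subtract this from (14). By (15), only the linear interpolant of each $v_i$ contributes. Thus $\rho=Z_yw-B$ satisfies
$$A_y(\rho,v)=\sum_iF_i\,(v(x_i)-v(x_{i-1}))+O(M^{p+1}|v|_0),$$
where $F_i=\frac12b_i\alpha_i\int(\omega+\tau\omega''-\theta_i-\tau\theta_i'')$. We have $|F_i|\lesssim h^{p+1}$ and $|F_{i+1}-F_i|\lesssim h^{p+2}$. Summation by parts, with $\sum|v(x_i)|\lesssim h^{-1}\|v\|$ over the coarse nodes, gives
$$|A_y(\rho,v)|\lesssim M^{p+1}\big(|v|_\delta+|v(\lambda_x)|\big).\tag{16}$$

**Step 4: the transition point.** Let $\varphi\in X$ be the piecewise linear interpolant of $\min\{1,x/\varepsilon,(\lambda_x-x)/\varepsilon\}$ on $I_f$, extended by zero. Then $|\varphi|_\delta\lesssim1$, $\varphi(\lambda_x)=0$ and $\|1-\varphi\|_{I_f}\lesssim\sqrt\varepsilon$. Therefore
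$$(b\rho)(\lambda_x)=\int_{I_f}(b\rho)'=(b\rho',\varphi)+O(|\rho|_\delta)=-A_y(\rho,\varphi)+O(|\rho|_\delta).$$
By (16), $|\rho(\lambda_x)|\lesssim M^{p+1}+|\rho|_\delta$. Taking $v=\rho$ in (16) now yields $|\rho|_\delta^2\lesssim M^{p+1}(|\rho|_\delta+M^{p+1})$. ∎

## 4. Reduction to streamlines

Let $z^\delta(y)=Z_y^\delta u(y)$, which vanishes at $y=0,1$. Let $\mathcal I$ be piecewise linear interpolation in $y$. For (G) and (T), define $\Theta=\mathcal Iz^\delta\in V$.

For (S), set $\Theta=\mathcal Iz^\delta$ for $y\in Y$, and
$$\Theta=\mathcal Iz^0+\chi(y)g\quad\text{for }0\le y\le\lambda_y,\qquad g=z^\delta(\lambda_y)-z^0(\lambda_y).$$
The upper strip is treated symmetrically throughout. Here $\chi$ is a finite element function on $[0,\lambda_y]$ with $\chi(0)=0$ and $\chi(\lambda_y)=1$, so that $\Theta\in V$. We use two choices.

* $\chi_0$ is the piecewise linear interpolant of the ramp $\max\{0,1-(\lambda_y-y)/\sqrt\varepsilon\}$. It satisfies $\|\chi_0\|+\sqrt\varepsilon\|\chi_0'\|\lesssim\varepsilon^{1/4}$.
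* $\chi_1$ minimises $\|\chi\|^2+\varepsilon h\|\chi'\|^2$. Comparison with the interpolated ramp of width $\sqrt{\varepsilon h}$ shows that the minimum $\mathcal E$ satisfies $\mathcal E\lesssim\sqrt{\varepsilon h}+h\lesssim h$.

Define
$$\Gamma_0=\min\{M^{p+1},\varepsilon^{1/4}h^{1/2}M^p\},\qquad\Gamma_1=\min\{\varepsilon^{1/4},h^{1/2}\}M^p,\qquad Q_1=\frac{hM^p}{h+\sqrt\varepsilon}.$$
From (2) and $h+\sqrt\varepsilon\ge2h^{1/2}\varepsilon^{1/4}$ we obtain
$$\lambda_y^{1/2}M^{p+1}+\sqrt\varepsilon\,Q\lesssim\Gamma_0,\qquad\Gamma_0+\varepsilon^{1/4}(Q+Q_1)\lesssim\Gamma_1.\tag{17}$$

**Proposition 5.** The function $\xi=u_N-\pi u-\Theta$ satisfies $a(\xi,v)=R_1(v)+R_2(v)$ on $V$, with linear functionals $R_1,R_2$, where
$$|R_1(v)|\lesssim hM^p|v|_{\delta,Y},\qquad|R_2(v)|\lesssim\Gamma|||v|||,\qquad\sqrt\varepsilon\|\Theta_y\|\lesssim\Gamma .$$
The value of $\Gamma$ is as follows.

| Case | $\Gamma$ |
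|---|---|
| (T), or (G) with odd $p$ | $\Gamma_0$ |
| (G) or (T), any $p$ | $\Gamma_0+\varepsilon^{1/4}Q$ |
| (S), any $p$, $\chi=\chi_0$ | $\Gamma_1$ |
| (S), odd $p$, $\chi=\chi_1$ | $M^{p+1}$ |

*Proof.* By consistency, $a(\xi,v)=a(\eta+\zeta-\Theta,v)$. On a $y$-cell $J$, let $A_y$, $Z_y$ and $z$ carry the parameter, $\delta$ or $\delta'$, belonging to $J$. The terms containing $\chi g$ are postponed to Step 4.

**Step 1: streamline terms.** For $y\in J$ and an endpoint $y'$ of $J$, write
$$\eta(y)-z(y')=(\eta(y)-\eta(y'))+(\eta(y')-z(y')).$$
By (6), (11) and (13), the functional $A_y(\eta(y)-z(y'),\cdot)$ has dual norm $O(Q\int_Jm_1)$. Take convex combinations over the two endpoints and add (7). Then $A_y((\eta+\zeta-\mathcal Iz)(y),\cdot)$ has dual norm $O(hM^p)$ on $Y$ and $O(M^{p+1})$ on $\Sigma$.

Put the integral over $Y$ into $R_1$. The integral over $\Sigma$ is $O(\lambda_y^{1/2}M^{p+1}|||v|||)$ and goes into $R_2$.

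**Step 2: the $y$-derivative of $\mathcal Iz$.** Suppose $\|Z_yw\|\lesssim L$ whenever $[w]\le1$. By (6) and (13), the increment of $z$ across $J$ has $L^2$ norm $O(L\int_Jm_1+Q|J|)$. Hence
$$\sqrt\varepsilon\|(\mathcal Iz)_y\|\lesssim\varepsilon^{1/4}L+\sqrt\varepsilon\,Q .$$
We may always take $L=Q$. In the first and last rows of the table, Lemma 4 permits $L=M^{p+1}$. By (17), the right side is $O(\Gamma)$ in each case. By (5), a bound for $\sqrt\varepsilon\|\Theta_y\|$ also bounds $d(\Theta,v)$, which we put into $R_2$.

**Step 3: the term $d(u-\pi u,v)$.** We have $(\zeta_y,v_y)=0$ by the definition of $\pi_y$. By (7), $\varepsilon|(\eta_y,v_y)|\lesssim\varepsilon^{1/4}M^{p+1}|||v|||$.

For (T), the additional term containing $\eta$ has the same bound, by (3). On each $y$-cell, $\zeta_y\perp\mathcal P_{p-1}$. The function $(bv_x)_y=bv_{xy}+b_yv_x$ lies within $Ch(\|v_{xy}\|_D+\|v_x\|_D)$ of a function that is cellwise in $\mathcal P_{p-1}$ with respect to $y$. Therefore
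$$\delta\varepsilon|(\zeta_y,(bv_x)_y)_D|\lesssim\varepsilon h\|\zeta_y\|(\|v_y\|+\|v\|)\lesssim\varepsilon^{1/4}hM^p|||v||| .$$
All these terms are $O(\Gamma_0|||v|||)$.

For (S), we must bound $\delta\varepsilon((u-\pi u)_{yy},bv_x)_D$. Each layer component $w$ in (1) satisfies $\varepsilon|(w-\pi w)_{yy}|\lesssim N^{-\sigma}$ on $D$. It contributes $O(N^{-\sigma}\|v\|_D)$, which we put into $R_1$.

The function $k=(u_0-\pi u_0)_{yy}$ is continuous in $x$, and $|k|+|k_x|\lesssim h^{p-1}$. Integrate by parts in $x$ and use $\|v(\lambda_x,\cdot)\|\le\lambda_x^{1/2}\|v_x\|$. This gives
$$\delta\varepsilon|(k,bv_x)_D|\lesssim\varepsilon h^p(\ln N)^{1/2}|||v||| .$$
The coefficient is $O(M^{p+1})$ by the assumption on (S). It is also $O(\varepsilon^{3/4}h^p)$, and hence $O(\Gamma_1)$. This term goes into $R_2$.

**Step 4: the interface term for (S).** It remains to bound $\sqrt\varepsilon\|\chi'\|\|g\|$ and the contribution
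$$R_\chi(v)=\int_0^{\lambda_y}\chi(y)A_y^0(g,v(y))\,dy$$
to $R_2$. For $v\in X$, the definitions of $z^\delta$ and $z^0$ give
$$\Phi(v):=A^0_{\lambda_y}(g,v)=\mathcal S_{\lambda_y}\big((\eta-z^\delta)(\lambda_y),v\big).$$
By (11) and (2), $|z^\delta(\lambda_y)|_\delta\lesssim h^{1/2}M^p$. With (9), this yields $|\Phi(v)|\lesssim hM^p(\|v\|+\|v'\|_{I_c})$. Therefore
$$|\Phi(v)|\lesssim\min\{M^p\|v\|,\ h^{1/2}M^p|v|_\delta,\ Q_1|v|_0\}.\tag{18}$$
By (12), for $0\le y\le\lambda_y$,
$$|A_y^0(g,v)-\Phi(v)|\lesssim\lambda_yQ_1|v|_0.\tag{19}$$

For $\chi=\chi_0$ we get $|R_\chi(v)|\lesssim\varepsilon^{1/4}Q_1|||v|||$ and $\sqrt\varepsilon\|\chi_0'\|\|g\|\lesssim\varepsilon^{1/4}Q$. By (17), this proves the third row.

Now let $p$ be odd and $\chi=\chi_1$. Then $\sqrt\varepsilon\|\chi_1'\|\lesssim1$, and $\|g\|\lesssim M^{p+1}$ by Lemma 4. By minimality, every finite element function $q$ on $[0,\lambda_y]$ with $q(0)=0$ satisfies
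$$(\chi_1,q)+\varepsilon h(\chi_1',q')=\mathcal E\,q(\lambda_y).$$
Take $q(y)=\Phi(v(y))$. Using (18) and the inverse estimate $|v(\lambda_y)|_\delta\lesssim h^{-1/2}|v|_{\delta,Y}$, we obtain
$$|(\chi_1,q)|\lesssim hM^p|v|_{\delta,Y}+\varepsilon h\|\chi_1'\|M^p\|v_y\|\lesssim hM^p|||v||| .$$
By (19), the rest of $R_\chi$ has dual norm at most
$$C\lambda_yQ_1\|\chi_1\|\lesssim h^{3/2}M^p\ln N\lesssim hM^p .$$
This proves the last row. ∎

## 5. Stability in the balanced norm

The trivial bound $\|v\|_{\rm bal}\le\varepsilon^{-1/4}|||v|||$ is too weak for the part of $\xi$ generated by $R_1$. The next lemma replaces it.

**Lemma 6.** Suppose $\xi\in V$ satisfies $|a(\xi,v)|\le\Lambda|v|_{\delta,Y}$ for all $v\in V$. Then $\|\xi\|_{\rm bal}\lesssim h^{-1/2}\Lambda$ for (G) and (T), and $\|\xi\|_{\rm bal}\lesssim h^{-1}\Lambda$ for (S).

*Proof.* By (5), $|||\xi|||\lesssim\Lambda$. This settles the case $\varepsilon\ge h^2$. Assume therefore that $\kappa:=\varepsilon^{1/4}h^{-1/2}<1$.

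**Step 1: an orthogonal splitting.** Let $W$ consist of the finite element functions of $y$ that are multiples of $\chi_0$ on the lower strip and of its reflection on the upper strip. Such a function is determined by its restriction to $Y$, which is arbitrary. Inverse inequalities give
$$\|w\|_\Sigma+\sqrt\varepsilon\|w'\|\lesssim\kappa\|w\|_Y\qquad(w\in W).\tag{20}$$
Let $W^\perp$ be the $L^2$ orthogonal complement of $W$ in the finite element space in $y$. Given $q\in W^\perp$, choose $w\in W$ with $w=q$ on $Y$. Then $\|q\|_Y^2=-(q,w)_\Sigma$, so
$$\|q\|_Y\lesssim\kappa\|q\|_\Sigma\qquad(q\in W^\perp).\tag{21}$$
By expansion in an orthonormal basis, (20) and (21) also hold for $X$-valued functions, with any Hilbert norm on $X$.

Write $\xi=w+q$ with $w\in X\otimes W$ and $q\in X\otimes W^\perp$. Orthogonality and (20) give
$$\int_0^1|w(y)|_{\delta'}^2\,dy\lesssim\Lambda^2,\qquad\sqrt\varepsilon\|w_y\|\lesssim\kappa\Lambda .\tag{22}$$
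Let $\tilde a=a$ for (G) and (T), and $\tilde a=a_G$ for (S). This form is coercive in the norm $|||\cdot|||_*$ obtained by using $\delta'$ on both $Y$ and $\Sigma$.

**Step 2: the coupling is small.** We claim that
$$|\tilde a(w,q)|\lesssim\kappa\Lambda|||q|||_*.\tag{23}$$
The $d$-term satisfies this by (5) and (22). By (4), the other nonconvective terms are bounded by $C\int_0^1|w|_{\delta'}|q|_{\delta'}\,dy$. This integral gains a factor $\kappa$ from (20) on $\Sigma$ and from (21) on $Y$.

For the convection term, fix $x$ and let $\tilde w\in W$ equal $\pi_y(bw_x)$ on $Y$. Then $\|bw_x-\tilde w\|_Y\lesssim h\|w_x\|_Y$. On the lower strip,
$$bw_x-\tilde w=(b-b(x,\lambda_y))w_x .$$
There $w_x$ is supported within $C\sqrt\varepsilon\le Ch$ of $\lambda_y$. Hence $\|bw_x-\tilde w\|_\Sigma\lesssim h\|w_x\|_\Sigma$. Since $q(x,\cdot)\perp\tilde w$, (20) and (21) give
$$\Big|\int_0^1bw_xq\,dy\Big|\lesssim h\kappa\,\|w_x(x,\cdot)\|\,\|q(x,\cdot)\| .$$
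Integrate in $x$, using an inverse inequality on $I_c$ and the Poincaré inequality on $I_f$:
$$|(bw_x,q)|\lesssim\kappa\big(\|w\|\|q\|+h\lambda_x\|w_x\|\|q_x\|\big).$$
As $h\lambda_x\lesssim\varepsilon$, this proves (23).

**Step 3: conclusion.** We have $|\tilde a(\xi,q)|\lesssim\Lambda|q|_{\delta,Y}$. For (S) this uses $|(a-a_G)(\xi,q)|\lesssim|||\xi|||\,|q|_{\delta,Y}$.

For (G) and (T), (21) gives $|q|_{\delta,Y}\lesssim\kappa|||q|||_*$. For (S), it gives $|q|_{\delta,Y}\lesssim h^{-1/2}|q|_{0,Y}\lesssim h^{-1/2}\kappa|||q|||_*$.

Now use $\tilde a(q,q)=\tilde a(\xi,q)-\tilde a(w,q)$, together with (22) and (23). We obtain $\sqrt\varepsilon\|\xi_y\|\lesssim\kappa\Lambda$, with an extra factor $h^{-1/2}$ for (S). Dividing by $\varepsilon^{1/4}$ finishes the proof. ∎

## 6. Proof of Theorem 1

Recall that $u_N=\pi u+\Theta+\xi$. By Proposition 5 and (5),
$$\|\xi\|_E+\sqrt\varepsilon\|\Theta_y\|\lesssim hM^p+\Gamma.\tag{24}$$
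Split $\xi=\xi_1+\xi_2$, where $a(\xi_i,\cdot)=R_i$ on $V$. Apply Lemma 6 to $\xi_1$ and coercivity to $\xi_2$. This gives
$$\|\xi\|_{\rm bal}+\varepsilon^{1/4}\|\Theta_y\|\lesssim\varepsilon^{-1/4}\Gamma+\begin{cases}h^{1/2}M^p&\text{for (G), (T)},\\M^p&\text{for (S)}.\end{cases}\tag{25}$$

**(a)** Use the second and third rows of the table, for which $\Gamma\lesssim\varepsilon^{1/4}M^p$. By (11), $\|\Theta\|+\sqrt\varepsilon\|\Theta_x\|\lesssim Q\lesssim M^p$. Combine this with (25) and (8).

**(b)** Use the first and last rows, for which $\Gamma\lesssim M^{p+1}$. Apply Lemma 4 to each one-dimensional function entering the definition of $\Theta$. This gives $\Theta=\Theta^B+\Theta^\rho$ in $V$, where $\Theta^B$ vanishes on all vertical mesh lines and
$$\|\Theta^B\|+h\|\Theta^B_x\|\lesssim\frac{h^{p+2}}{h+\varepsilon},\qquad\|\Theta^\rho\|+\sqrt\varepsilon\|\Theta_x^\rho\|\lesssim M^{p+1}.$$
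Together with (24) and (8), this proves the bounds for $\|\pi u-u_N\|_E$ and $\|u-u_N\|$.

By scaling on blocks, $P$ is bounded on $V$ in each of $\|v\|$, $\|v_x\|$ and $\|v_y\|$ separately. Also $P\pi u=Pu$ and $P\Theta=P\Theta^\rho$. In the identity
$$u-Pu_N=(u-Pu)-P\xi-P\Theta,$$
bound $P\Theta$ and $(P\Theta)_x$ through $\Theta^\rho$, and bound $(P\Theta)_y$ through $\Theta_y$. Then (8) and (24) give the energy estimate. The balanced estimate follows in the same way from (25) with $\Gamma=\Gamma_0$.

**(c)** For (G), (24) and (11) give $\|\xi+\Theta\|_E\lesssim Q$.

For (S), take $\chi=\chi_0$. Lemma 4 gives $|\Theta|_{0,Y}\lesssim M^{p+1}+\sqrt\varepsilon h^p$, and (11) gives $|\Theta|_{0,\Sigma}\lesssim\lambda_y^{1/2}Q$. With (24), (17) and $\varepsilon\lesssim h$, we obtain $\|\xi+\Theta\|_E\lesssim M^{p+1}+(\ln N)^{1/2}\Gamma_1$. ∎

## 7. Proof of Theorem 2

Take $u=x^p(1-x)F(y)$. In this section put $\xi=u_N-\pi u$, so that $a(\xi,v)=a(u-\pi u,v)$. On every coarse $x$-cell, $\eta=\alpha\omega(t)F(y)$ with the same constant $\alpha$, and $|\alpha|\asymp h^{p+1}$. All test functions below vanish for $x\le\lambda_x$.

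**Part 1.** Let $F=y(1-y)$, so that $\zeta=0$. Let $F_0$ be the hat function with support $\overline Y$ and value $1$ at $y=\frac12$. On each coarse $x$-cell take $v=F_0(y)\int_{-1}^tL_{p-1}$. Since $p\ge2$, $v\in V$. Direct calculation gives
$$a(\eta,v)=\frac N2\,\alpha\Big(2\tau-\frac2{4p^2-1}\Big)\int_0^1FF_0+O(h^{p+1}).$$
For small $c_0$ this has modulus $\gtrsim h^p$. Inverse and Poincaré inequalities give $|a(\xi,v)|\lesssim(1+\varepsilon/h)\|\nabla\xi\|$. Hence $\|\nabla\xi\|\gtrsim h^{p+1}/(h+\varepsilon)$, as required.

**Part 2.** Keep $F$ and $F_0$, and on $K_i$ take
$$v=(x_{i-1}-\lambda_x)(L_p(t)-1)F_0(y).\tag{26}$$
Since $p$ is even, $v\in V$. As $\int\omega L_p'=-\int L_p^2\ne0$, we again have $|a(\eta,v)|\gtrsim h^p$.

On each cell $\xi_x\perp L_p$. Summation by parts therefore gives
$$|(\xi_x,v)|=\Big|\int_0^1F_0(y)\,H\sum_{\lambda_x<x_i<1}\xi(x_i,y)\,dy\Big|\lesssim\|F_0\|\,\|\xi\| .\tag{27}$$
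Consequently,
$$h^p\lesssim\|\xi\|+\frac\varepsilon h\|\nabla\xi\|_{I_c\times Y}\lesssim\Big(1+\frac{\sqrt\varepsilon}h\Big)\|\xi\|_E .$$
If $\varepsilon\le h^2$, the middle expression is $O(\|\xi\|)$ by an inverse inequality. Since $\|u-\pi u\|\lesssim h^{p+1}$, the $L^2$ lower bound follows.

**Part 3.** Let $F=(1-e^{-y/\sqrt\varepsilon})(1-e^{-(1-y)/\sqrt\varepsilon})$. In (26), let $F_0$ be the $C^1$ quadratic B-spline of height one with knots $0,\lambda_y/3,2\lambda_y/3,\lambda_y$. These are mesh nodes, and (S) has no stabilisation on the support of $v$.

As before, $|(\eta,v_x)|\asymp h^p\lambda_y$. By (7) and $\varepsilon=h^2\lesssim\lambda_y^2$, the remaining terms of $a(u-\pi u,v)$ are $O(M^{p+1}\lambda_y)$.

On the other hand, (27), an inverse inequality in $x$, and the identity $(\xi_y,v_y)=-(\xi,v_{yy})$ give $|a(\xi,v)|\lesssim\lambda_y^{1/2}\|\xi\|$. Hence
$$\|\xi\|\gtrsim h^p\lambda_y^{1/2}\asymp h^{p+1/2}(\ln N)^{1/2}.$$
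For large $N$ this dominates $\|u-\pi u\|\lesssim M^{p+1}$. ∎
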